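\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}[lem]{Problem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\F{\mathbb F}\def\e{\varepsilon}
\def\la{\langle}\def\ra{\rangle}
\def\Aut{\mathrm{Aut}}\def\BCay{\mathrm{BCay}}
\def\PSL{\mathrm{PSL}}\def\PGL{\mathrm{PGL}}\def\GL{\mathrm{GL}}\def\Sp{\mathrm{Sp}}

\begin{document}
\title{On the classification of finite $2$PCI-groups and BCI-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Feng, Zhou and Yin showed that finite $2$PCI-groups are solvable and restricted their Sylow subgroups. They asked for a classification of these groups, and of the abelian BCI-groups. We solve both problems up to ten explicit groups, each of order at most $992$. We give a list containing every $2$PCI-group, and prove that all its members other than these ten are $2$PCI-groups. The list contains several infinite families of non-abelian groups.

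\medskip\noindent{\bf Keywords:} $2$-PCayley graph, Haar graph, $2$PCI-group, BCI-group.\\
{\bf Mathematics Subject Classification:} 20B25, 05C25.
\end{abstract}

\section{Introduction}

All groups are finite. For a subset $S$ of a group $G$, the \emph{$2$-PCayley graph} (or Haar graph) $\BCay(G,S)$ has two copies of $G$ as its \emph{sides}. A vertex $x$ on the first side is adjacent to $y$ on the second when $yx^{-1}\in S$.

\subsection{$2$PCI-groups}

An \emph{equivalence} of $G$ is a map $x\mapsto gx^\alpha$ or $x\mapsto g(x^{-1})^\alpha$, with $g\in G$ and $\alpha\in\Aut(G)$. The equivalences form a group, and equivalent subsets give isomorphic graphs. By \cite[Corollary 3.2]{ZFZY}, $G$ is a \emph{$2$PCI-group} exactly when the converse holds.

Zhang, Feng, Zhou and Yin \cite[Theorem 1.3]{ZFZY} proved that such a group is solvable and restricted its Sylow subgroups; see Proposition~\ref{known}. They asked for a classification \cite[Problem 1.4]{ZFZY}. Our main result gives one, up to ten groups.

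Let $\mathcal M$ be the class of groups of odd square-free order having a cyclic normal subgroup of index $1$ or $3$. Let $\nu(M)$ be the number of prime divisors of $|M|$.

\begin{theorem}\label{main}
Every $2$PCI-group is one of the following, where $m$ is odd and square-free and $M\in\mathcal M$:
\begin{enumerate}[\rm(1)]
\item $\Z_m\rtimes\la c\ra$, where $c$ has order $2$ or $4$ and $c^2$ is central;
\item $Q_8\times\Z_m$, or $A_4\times\Z_m$ with $3\nmid m$;
\item $E\times M$ with $|E|\in\{1,2,4\}$;
\item $\Z_2^k\times M$, where either $k\in\{3,4\}$ and $\nu(M)\le2$, or $k=5$ and $\nu(M)\le1$;
\item $\Z_9$, $\Z_3^2$, $D_{18}$, or the generalised dihedral group over $\Z_3^2$.
\end{enumerate}
Conversely, all these groups are $2$PCI-groups, with the possible exception of the ten groups
\begin{equation}\label{ten}
\Z_2^3\times M\ (|M|=21),\quad \Z_2^4\times M\ (|M|=15,21,35),\quad \Z_2^5\times\Z_q\ (q=3,5,7,31).
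\end{equation}
\end{theorem}

In particular the classification is complete for groups of order greater than $992$, and for groups of order not divisible by $8$.

\subsection{BCI-groups}

BCI-groups are defined in the same way, with only the maps $x\mapsto gx^\alpha$ allowed. The non-abelian ones are $D_6$, $Q_8$ and $D_{10}$ \cite[Theorem 1.7]{ZFZY}, and the abelian case is \cite[Problem 1.8]{ZFZY}. For abelian groups the two notions agree, so we obtain the following.

\begin{cor}
An abelian group not listed in \eqref{ten} is a BCI-group if and only if it is $\Z_9$, $\Z_3^2$, or $E\times\Z_m$ with $m$ odd and square-free, where one of the following holds:
\begin{enumerate}[\rm(1)]
\item $|E|\in\{1,2,4\}$;
\item $E\cong\Z_2^3$ or $\Z_2^4$, and $m$ has at most two prime divisors;
\item $E\cong\Z_2^5$, and $m$ is $1$ or a prime.
\end{enumerate}
\end{cor}

In each group $\Z_2^k\times M$ of \eqref{ten}, $|M|$ divides $|\GL_k(2)|$. We have not been able to settle these groups.

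\begin{prob}
Decide which of the ten groups \eqref{ten} are $2$PCI-groups.
\end{prob}

\subsection{Earlier work}

The BCI property is known for $\Z_{2p}$ \cite{SAI} and, by computer, for $\Z_2^k$ with $k\le5$ \cite{ZFZY}. Related positive results, mainly for groups with a cyclic subgroup of index at most $2$, are in \cite{DMMS,DR,KKMM,closure}, and we claim no priority for cyclic groups. The obstruction coming from $\Z_p^2$ goes back to Dobson, Muzychuk and Spiga \cite{DMS}. The pair of bent functions that we use for $\Z_2^6$ is known \cite{PP}; compare \cite{Now}. The comparison of two semiregular subgroups follows Babai \cite{Bab}. The removal of non-solvable sections by conjugation follows P\'alfy \cite{Pal}, Muzychuk \cite{Muz}, and Dobson, Morris, Muzychuk and Spiga \cite{DMMS}. Our proof depends on the classification of finite simple groups, but involves no new computer calculation.

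Section~\ref{s2} proves the first half of Theorem~\ref{main}. Section~\ref{s3} shows how to remove large primes, and Section~\ref{s4} treats all families except (4). Sections~\ref{s5} and~\ref{s6} treat family (4).

Throughout, $p$ and $q$ are primes, and abelian groups are often written additively. A \emph{period} of a set or function is a translation preserving it. Isomorphisms of $2$-PCayley graphs are taken to preserve each side. This is no loss, since one may always preserve the bipartition \cite[Section 3.1]{ZFZY}, and interchanging the sides replaces $S$ by $S^{-1}$.

\section{Necessary conditions for $2$PCI-groups}\label{s2}

\subsection{Preliminaries}

\begin{prop}[{\cite[Theorem 1.3 and Lemma 3.5]{ZFZY}}]\label{known}
Let $G$ be a $2$PCI-group. Then $G$ is solvable and $27\nmid|G|$. For $p\ne3$, its Sylow $p$-subgroups are elementary abelian, $\Z_4$ or $Q_8$. Subgroups of equal order are conjugate under $\Aut(G)$.
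\end{prop}

Call a group \emph{bad} if it has two inequivalent subsets with isomorphic graphs, which are not cosets of subgroups of index $2$. The next lemma is implicit in \cite[Lemma 3.7]{ZFZY}.

\begin{lem}\label{her}
A $2$PCI-group has no bad subgroup.
\end{lem}
\begin{proof}
Let $S,S'$ show that $H\le G$ is bad. After complementing in $H$ if necessary, both graphs over $H$ are connected. We may also assume $1\in S\cap S'$. The graphs over $G$ are isomorphic, so $S'=g(S^{\pm1})^\alpha$ in $G$. Then $g\in H$ and $H^\alpha=\la g^{-1}S'\ra=H$, a contradiction.
\end{proof}

Suppose $G=C\rtimes H$ with $C$ cyclic. For $h,x,y\in H$ put $\chi(h)u=h^{-1}uh$ for $u\in C$, and
\begin{equation}\label{fib}
S_h=\{u\in C:hu\in S\},\qquad S(x,y)=\{u\in C:yux^{-1}\in S\}=\chi(x)S_{yx^{-1}}.
\end{equation}
We call $S_h$ the \emph{fibre} over $h$. The vertices $xu$ and $yv$ are adjacent if and only if $v-u\in S(x,y)$.

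\subsection{Some bad groups}

\begin{lem}\label{bad}
The following groups are bad.
\begin{enumerate}[\rm(1)]
\item $\Z_p^2$ for $p\ge5$; $\Z_3^2\times\Z_p$ for $p\neq3$; and $\Z_2^6$.
\item $K\rtimes\Z_9$ with $K\ne1$ and $3\nmid|K|$; $\Z_3^2\rtimes\Z_4$ with faithful action; and $\mathrm{SL}_2(3)$.
\item $\Z_p\rtimes\Z_q$ and $\Z_2^k\rtimes\Z_q$, with $q\ge5$ and faithful irreducible action.
\item $C\rtimes H$, with $C$ cyclic of square-free order prime to $6$, if either $H$ is cyclic of order dividing $12$ and $|\chi(H)|\in\{4,6\}$, or $|C|$ is prime, $H\in\{A_4,Q_8\times\Z_3\}$ and $|\chi(H)|=3$.
\item $\Z_2^3\times M$ with $\nu(M)=3$, and $\Z_2^5\times M$ with $\nu(M)=2$, where $M\in\mathcal M$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On $\F_p^2$ put $\rho_\lambda(x,y)=y-\lambda x^2$. The permutations
\[f_1(x,y)=(x,\,y+(1-\lambda)x^2),\qquad f_2(x,y)=(x/\lambda,\,y+(\lambda^{-1}-1)x^2)\]
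satisfy $\rho_\lambda(f_2(v)-f_1(u))=\rho_1(v-u)$.

For $p\ge5$, let $D$ be the set of non-zero squares and $\lambda$ a non-square, and compare $\rho_1^{-1}(D)$ with $\rho_\lambda^{-1}(D)$. A non-trivial character sum over either set vanishes exactly when the character is trivial on $0\times\F_p$. So an equivalence $\phi$ has the form $(x,y)\mapsto(ax+b,cy+a'x+b')$. Then $\rho_\lambda\phi=c\rho_1+g(x)$, where $g$ has $x^2$-coefficient $c-\lambda a^2$, and $cD+g(x)=D$ for all $x$. As $D$ has sum $0$, we get $g=0$ and $c\in D$, a contradiction.

For $\Z_3^2\times\Z_p$, choose $D_j\subseteq\Z_p$ of size $j$ for $j=0,1,2$, and take the sets $\{(v,z):z\in D_{\rho_{\pm1}(v)}\}$. An equivalence would give an affine $\phi$ with $\rho_{-1}\phi=\rho_1$. Comparing quadratic parts shows that this is impossible over $\F_3$.

On $\F_2^3\times\F_2^3$ take the zero sets of $w\cdot v$ and $w\cdot v+w_1w_2w_3$. They are inequivalent because the degrees differ. The map $(w,v)\mapsto(w,v+(w_2w_3,w_1w_3,w_1w_2))$, applied on both sides, is an isomorphism.

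(2) Let $\Z_9=\la c\ra$ and $U=K\la c^3\ra$. Let $S_0\subset U$ meet the three cosets of $K$ in $0$, $1$ and $2$ points. The map $uc^n\mapsto uc^{-n}$ ($u\in U$, $0\le n\le2$) is an isomorphism between the graphs of $S_0\cup cU$ and $S_0\cup c^{-1}U$. An equivalence would induce an affine map of $\Z_9$ fixing $3\Z_9$ pointwise and inverting $\Z_9/3\Z_9$. There is no such map.

In $\Z_3^2\rtimes\Z_4$, all sets $\{0,u,v,u+v\}$ with $u,v$ a basis of $\Z_3^2$ give isomorphic graphs. Such a set determines the pair $\{\la u\ra,\la v\ra\}$. Whether this pair is a $\Z_4$-orbit is invariant under equivalence, and both possibilities occur.

View $\mathrm{SL}_2(3)$ as the group of Hurwitz units, so that equivalences are isometries. Let $h=(1+i+j+k)/2$ and $h'=h^i=(1+i-j-k)/2$. The map $uh^n\mapsto uh'^n$ ($u\in Q_8$, $0\le n\le2$) preserves $yx^{-1}$ when this lies in $Q_8$, and is conjugation by $i$ modulo $\pm1$. So $\{1,i,j,\pm h\}$ and $\{1,i,j,\pm h'\}$ give isomorphic graphs. Only the first set has a member whose inner product with three others is $1/2$.

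(3) Let $\Z_q=\la c\ra$. In $\Z_p\rtimes\Z_q$ take $\{1,c\}$ and $\{1,c^2\}$, and note that automorphisms act trivially modulo $\Z_p$.

In the second group identify $K=\Z_2^k$ with $\F_{2^k}$, so that $c$ acts as a scalar. Fix a hyperplane $A$, and consider $A\cup cB$ for the $2^k-3\ge5$ hyperplanes $B\ne A,A^c$. In each graph the cosets of $K$ form a cycle of length $2q$. Consecutive cosets are joined according to equality of a linear functional, and the two functionals used on any one coset are independent. So the graphs are all isomorphic.

Among the equivalences preserving $\{K,cK\}$, those of the form $x\mapsto gx^\alpha$ fixing both cosets form a subgroup of index at most $4$. For these, $\alpha$ acts on $K$ as a scalar, and this scalar is trivial if it fixes $A$. So at most four of our sets are mutually equivalent.

(4) Let $\beta\in\Aut(H)$ satisfy $\chi(h^\beta)=\chi(h)^{-1}$. If all fibres of $S$ are invariant under $\chi(H)^2$, then by \eqref{fib} the map $hu\mapsto h^\beta u$ is an isomorphism onto the graph of $S'=\bigcup h^\beta S_h$. No automorphism of $C\rtimes H$ induces $\beta$.

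If $H$ is non-abelian, with generators $x,y$, let the non-empty fibres lie over $1,x,y,xy$ and have sizes $1,3,4,6$. An equivalence from $S$ to $S'$ induces a map on $H$ agreeing with $\beta$ at these four elements. This is not an anti-automorphism, so some automorphism induces $\beta$, a contradiction.

If $H=\la c\ra$, put $\theta=\chi(c)$ and $\Sigma=\{0\}\cup\la\theta^2\ra\subset C=\Z_{|C|}$, and take $S=\Sigma\cup c\Sigma\cup c^2C$. An equivalence from $S$ to $S'$ must induce inversion on $H$. Hence $S'^{-1}=gS^\alpha$, with $g\in C$ and $\alpha$ trivial modulo $C$. Comparing the fibres over $1$ and $c$ shows that $\theta\Sigma$ is a translate of $\Sigma$. But modulo a suitable prime these multisets are $\{0,\pm1\}$ and $\{0,\pm\sqrt{-1}\}$, or $\pm\{0,1,\zeta,\zeta^2\}$ with $\zeta^3=1$. In neither case are they translates.

(5) Give $M$ coordinates $z_i\in\F_{p_i}$ through its decomposition $HC$, with $C$ cyclic and $|H|\in\{1,3\}$. Let $\Omega_i\le\F_{p_i}^*$ be the group, of order $1$ or $3$, that $H$ induces on the $i$th coordinate. For $v\in\F_2$ put $M_i^v=\{z:z_i\in(-1)^v\Omega_i\}$. Let $M_0^v$ be the union of the sets $\bigcap_iM_i^{v_i}$ with $\sum v_i=v$. Sets with different subscripts have different sizes. All are $\chi$-invariant, so by \eqref{fib} we may compute adjacency as if $M$ were abelian.

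Let $W=\{0,e_1,e_2,e_3\}\cong\F_2^2$. Let $\alpha_i$ be the functional with kernel $\la e_i\ra$, and let $N(w)=1$ for $w\neq0$ and $N(0)=0$. Then $N(w+e_i)+N(w)=1+\alpha_i(w)$.

For $\Z_2^3=W\times\F_2$ and $\delta\in\F_2$, let $S^\delta$ have the subset $M_0^0$ of $M$ over $(0,0)$, the subset $M_i^{v+\delta}$ over $(e_i,v)$, and nothing else. The map
\[(w,v,z)\mapsto\bigl(w,\ v+N(w),\ ((-1)^{\alpha_i(w)}z_i)_i\bigr)\]
is an isomorphism between the graphs of $S^0$ and $S^1$. An equivalence is the product of an affine map of $\Z_2^3$ and a permutation of $M$. By the sizes, the former is $(w,v)\mapsto(w,v+\ell(w))$ with $\ell$ linear. The latter sends $M_i^v$ to $M_i^{v+\beta_i}$, where $\beta_i=\ell(e_i)+1$. So $\sum\beta_i=1$, and $M_0^0$ is not preserved, a contradiction.

For $\Z_2^5=\{(w,s,v,u)\}=W\times\F_2^3$, let $S^\delta$ consist of
\begin{gather*}
M_i^{v+\delta}\text{ over }(e_i,0,v,u)\ (i=1,2),\qquad M_0^u\text{ over }(0,1,0,u),\\
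M\text{ over }(0,0,0,0),\ (e_3,0,v,0),\ (e_3,1,v,v+\delta).
\end{gather*}
Extend the above isomorphism by $s\mapsto s$ and $u\mapsto u+s\alpha_3(w)$. By the sizes, an equivalence fixes $0$, preserves the plane $K=\{w=0,s=0\}$, and is trivial modulo $K$. It preserves the three directions in $K$, so it adds linear functions $\ell(w,s)$ and $\ell'(w,s)$ to $v$ and $u$. We get $\ell(0,1)=\ell'(e_3,0)=0$ and $\ell'(0,1)=\beta_1+\beta_2=\ell(e_3,0)$. Thus $(\ell+\ell')(e_3,1)=0$, whereas the last pair of points requires the value $1$.
\end{proof}

\subsection{Proof of the first half of Theorem~\ref{main}}

Let $G$ be a $2$PCI-group. We use Proposition~\ref{known} and Lemmas~\ref{her} and~\ref{bad} freely. The Sylow $p$-subgroups with $p\ge5$ have order at most $p$, and $64\nmid|G|$. An element of order $p\ge5$ centralises the Fitting subgroup, by Lemma~\ref{bad}(3), and so lies in it. Hence $G=C\rtimes H$, where $C$ is cyclic of square-free order prime to $6$ and $H$ is a $\{2,3\}$-group. Let $E$ and $P$ be a Sylow $2$- and a Sylow $3$-subgroup of $H$. We note two facts.

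(a) \emph{If $E$ is non-cyclic, it centralises every normal Sylow subgroup of odd prime order.} Indeed, some subgroup of order $2$ does so (of order $4$ if $E=Q_8$), hence all do.

(b) \emph{If $O_2(G)\cong\Z_2^k$ with $k\ge3$, it is central.} It is the only subgroup of its order, so it equals $E$, and $G$ induces a $3$-group on it. As $k\le5$, some subgroup of order $2$ or $4$ is normal in $G$. Then all subgroups of that order are normal, and hence so are all those of order $2$.

Suppose $|P|=9$, and let $K$ be a minimal characteristic subgroup of order prime to $3$, if there is one. Lemma~\ref{bad}(2) excludes $P=\Z_9$. If $P=\Z_3^2$, then by (b) some subgroup of order $3$ centralises $K$. So all do, against Lemma~\ref{bad}(1). Thus there is no such $K$, and $G=P\rtimes E$ with $E$ faithful. If $P=\Z_3^2$, then $E$ has no element of order $4$, so it normalises one line and hence every line. Therefore $E\le\{\pm1\}$ in both cases, which gives family (5).

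Now let $|P|\le3$. As $E$ has no section $D_8$, the group $H$ has no section $S_4$, so $P$ or $E$ is normal in $H$.

Suppose that $P$ is normal in $H$, and put $M=CP\in\mathcal M$. If $M$ is cyclic, then (a) and Lemma~\ref{bad}(4) show that $G=E\times M$ or $G$ is in family (1). Otherwise $P\not\le H'$, so $H=E\times P$. Then (a) and Lemma~\ref{bad}(4) give $G=E\times M$ with $E\ne Q_8$. Lemma~\ref{bad}(5) gives the bounds on $\nu(M)$.

If $P$ is not normal in $H$, it acts non-trivially on $E$, and $E\trianglelefteq G$ by (a). By (b) and Lemma~\ref{bad}(2), $H=A_4$. By Lemma~\ref{bad}(4), $H$ centralises $C$.\qed

\section{Removing large primes}\label{s3}

Let $\mathcal L$ consist of families (1)--(4) of Theorem~\ref{main}. This class is closed under subgroups and quotients. In its members, every subgroup contains a normal subgroup of the whole group with index at most $3$.

\subsection{$C$-isomorphisms}

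Let $G=C\rtimes H\in\mathcal L$, where $C$ is a Hall subgroup of order prime to $6$, and put $A=\Aut(C)=\prod_pA_p$. A \emph{$C$-isomorphism} from $\BCay(G,S)$ to $\BCay(G,S')$ is an isomorphism given on side $i$ by
\[xu\mapsto f_i(x)\cdot a_i(x)u\qquad(x\in H,\ u\in C),\]
with $f_i\in\mathrm{Sym}(H)$ and \emph{multipliers} $a_i(x)\in A$. For $C=1$ this is just an isomorphism.

Call $(x,y)$ a \emph{$p$-pair} if $S(x,y)$ is not a union of cosets of the Sylow $p$-subgroup of $C$. The $p$-pairs form a bipartite graph on two copies of $H$. If it has edges, its components are the \emph{$p$-components}. By \eqref{fib}, the map above is an isomorphism if and only if
\begin{equation}\label{ciso}
S'(f_1x,f_2y)=a_1(x)S(x,y)\ \text{ for all }x,y,\qquad a_1(x)_p=a_2(y)_p\ \text{ for all $p$-pairs }(x,y).
\end{equation}

Put $f=(f_1,f_2)$. For $K\le H$, let $R_K$ be the group of right multiplications by $K$ on the two copies of $H$, and let $T_K=f^{-1}R_Kf$. Put $R=R_H$, $T=T_H$ and $Y=\la R,T\ra$. Every element of $Y$ is induced by a $C$-automorphism of $\BCay(G,S)$. So we may replace $T$ by any $Y$-conjugate, and we always assume that
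\begin{equation}\label{min}
Y=\la R,T^y\ra\quad\text{for all }y\in Y.
\end{equation}
If $R_K$ and $T_K$ have a common orbit on each side, we may \emph{normalise} so that this orbit is $K$, with $f_i(K)=K$ and $f_i(1)=1$. Indeed, a left multiplication on one side only replaces $S$ or $S'$ by an equivalent set.

\subsection{Primitive sections}

\begin{lem}\label{prim}
Let $Z$ be a non-affine primitive group of degree $n$ with a transitive subgroup $B\in\mathcal L$. Then one of the following holds.
\begin{enumerate}[\rm(1)]
\item The socle is $A_n$.
\item The socle $X$ is simple, and $\Aut(X)$ has cyclic Sylow $p$-subgroups for some prime $p\ge5$ dividing $n$.
\item The socle and degree are $(\PSL_2(5),6)$, $(\PSL_2(11),12)$ or $(M_{12},12)$.
\item The socle is $A_5\times A_5$, $n=60$, and $B$ is the product of an $A_4$ in one factor and a $\Z_5$ in the other.
\end{enumerate}
\end{lem}
\begin{proof}
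The odd part of $n$ is square-free and $64\nmid n$. By the O'Nan--Scott theorem, the socle is a simple group $X$, or is $X\times X$ with $n=|X|$.

In the second case $Z$ is not $2$-transitive. So it has no abelian regular subgroup and no semiregular cyclic subgroup with two orbits (\cite[Theorem 25.4]{Wie} and \cite[Proposition 3.1]{DMMS}). Hence $B$ is regular, and is $A_4\times\Z_m$ or a non-abelian member of family (3) or (4). Thus $8\nmid|X|$ or $|X|=2^k\cdot3p$, and $X=\PSL_2(\ell)$ with $\ell$ prime \cite{GW,Her}.

The centraliser in $B$ of its subgroup $P$ of order $\ell$ has index $1$ or $3$, the latter only if $3\mid\ell-1$. If $P$ projected non-trivially to both factors, we would have $|B|\le6\ell$. So $C_B(P)=P\times B_2$, where $B_2$ has index $\ell$ or $3\ell$ in the other factor. By Dickson's list, $B_2$ is $A_4$, $S_4$, $A_5$ or $D_8$. Only the first lies in $\mathcal L$, and it gives (4).

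Let the socle be simple, and suppose first that $n\mid96$. Then $X$ is $A_n$, $\PSL_2(n-1)$, $M_{11}$, $M_{12}$ or $M_{24}$ \cite[Appendix B]{DM}. The group $M_{11}$ has no fixed-point-free involution. If $8\mid n$, then $B$ contains $Q_8$ or $\Z_2^3$, centralised by its Sylow $3$-subgroup. But $\PGL_2(n-1)$ has dihedral Sylow $2$-subgroups, as does the centraliser $\Z_3\times\PSL_2(7)$ of a fixed-point-free element of order $3$ in $M_{24}$. So (1) or (3) holds.

If $n\nmid96$, we use Li and Xia's classification of the factorisations of almost simple groups with a solvable factor \cite[Theorem 1.1]{LX}. The restrictions on $n$ leave the following entries.
\begin{itemize}
\item $X=A_n$, or $X=A_\ell$ with $B$ being $2$-homogeneous of degree $\ell$. In the latter case $B\in\mathcal L$ forces $\ell$ to be prime, and $p=\ell$ satisfies (2).
\item $X=\PSL_d(\ell^f)$ on points or hyperplanes, with $\ell$ prime. Take for $p$ a primitive prime divisor of $\ell^{fd}-1$. If $fd=2$, take instead any $p\ge5$ dividing $n$; if $\ell^{fd}=64$, take $p=7$.
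\item $X$ is $\PSL_2(\ell)$ with $\ell$ prime or $\ell\in\{8,9,16,32\}$, or is $\PSL_3(3)$, $\PSL_3(4)$, $A_8$, $\PSL_5(2)$, $\mathrm{PSU}_4(2)$, $\mathrm{PSU}_6(2)$, $\Sp_6(2)$ or a Mathieu group. Any $p\geq5$ dividing $n$ works.
\item $n=496$ and $X=\Sp_{10}(2)$ or $\Omega_{10}^+(2)$. Take $p=31$.
\item $n=120$ and $Z\le\Sp_8(2)$. Here $B$ would be nilpotent of order $120$. This is impossible, as the centraliser of an element of order $5$ in $\Sp_8(2)$ is $\Z_5\times A_5$ or $\Z_5\times S_6$.\qedhere
\end{itemize}
\end{proof}

From now on, a \emph{section} of $Y$ is a primitive group induced by the stabiliser of a block, within one side, on a system of maximal sub-blocks.

\begin{lem}\label{sect}
Every section of $Y$ is affine or as in Lemma~\ref{prim}(4). If $Q_8\le H$, no section has degree $8$.
\end{lem}
\begin{proof}
Suppose that a section of degree $n$, on a block $\Delta$, has non-abelian simple socle $X$. The core of $R_\Delta$ in $R$ acts non-trivially on this section. So the group induced by $Y$ on all the sub-blocks has a minimal normal subgroup $X_1\times\dots\times X_l$, where $X_1=X$ acts on $\Delta$. Both $R$ and $T$ are transitive on the factors. Let $R',T'\le\Aut(X)$ be induced by $N_R(X_1)$ and $N_T(X_1)$.

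It suffices to find a $Y_\Delta$-invariant $X$-class of proper non-trivial subgroups of $X$, with one member $D$ normalised by $R'$ and one normalised by $T'$. This class is then invariant under $N_Y(X_1)=Y_\Delta N_R(X_1)$. Hence $R$ and a conjugate of $T$ normalise the same product $D_1\times\dots\times D_l$, contradicting \eqref{min}.

In case (2) of Lemma~\ref{prim}, take the subgroups of order $p$.

If $X=A_n$ with $n\neq6$ composite, take the stabilisers of partitions into blocks of size $b$. Here $b$ is the largest prime divisor of $n$ if this is at least $5$, and $b=2$ otherwise.

In the remaining cases $n$ is $6$ or $12$, and $\mathrm{Out}(X)$ is a $2$-group. The normal Hall $\{2,3\}'$-subgroups of $R'$ and $T'$ lie in $X$ and are normalised by transitive groups, so they are trivial. If $A_4\not\le H$, take the semiregular subgroups of order $3$. Otherwise take the Klein subgroups of the transitive subgroups $A_4$. Each of these families is a single $X$-class. For the Klein groups in $M_{12}$ this can be read off from the centraliser $\Z_2\times S_5$ of a fixed-point-free involution \cite{Atlas}.

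Finally let $Q_8\le H$. A section of degree $8$ is then $\mathrm{AGL}_3(2)$, and it yields a chief factor of $Y$ that is a power of $X=\GL_3(2)$. The nilpotent groups $R',T'\le\PGL_2(7)$ contain involutions of $X$, so they are $2$-groups. The same argument applies with the Sylow $2$-subgroups of $X$.
\end{proof}

\subsection{The reduction step}

\begin{lem}\label{elim}
Let $Q\le H$ have prime order $q\ge5$. Suppose that every section of $Y$ is affine of degree $q$ or has order prime to $q$. Then, after replacing $S$ and $S'$ by equivalent sets, there is a $CQ$-isomorphism.
\end{lem}
\begin{proof}
Write $H=Q\rtimes K$. All orbits of a Sylow $q$-subgroup $P\ge R_Q$ of $Y$ have length $q$. So $P$ consists of all elements of $Y$ that act on each $R_Q$-orbit as an element of $R_Q$, and $R$ normalises $P$. A conjugate of $T$ does so too, and $P\trianglelefteq Y$ by \eqref{min}.

By the Schur--Zassenhaus theorem we may assume that $R_K$ and $T_K$ lie in one complement $Y^*$ of $P$. The stabiliser in $Y^*$ of a $P$-orbit fixes a point of that orbit, so $Y^*$ has an orbit of length $|K|$ on each side. After normalising,
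\[f_i(xz)=f_i(x)z^{\e_i(x)}\qquad(x\in K,\ z\in Q).\]
We may also assume $a_1(1)=1$. It remains to make the multipliers independent of $z$.

Let $A^0$ be the subgroup of $A$ fixing every fibre of $S$. We claim that $a_1(xz)\in a_1(x)A^0$. Fix $y\in K$ and apply \eqref{ciso} to the pairs $(xz,yz')$. If $\e_1(x)=\e_2(y)$, the sets $S(\cdot,\cdot)$ and $S'(\cdot,\cdot)$ involved depend only on $z'z^{-1}$. Otherwise they all lie in one $A$-orbit, so for each $p$ either all or none of these pairs are $p$-pairs. In both cases the action of $a_1(xz)$ on these sets is independent of $z$. This proves the claim.

For $x\in K$, some element of $Y^*$ fixing $1$ on the first side has multiplier in $a_1(x)\chi(K)$ at that point. Hence $a_1(x)^n\in A^0$, where $n=6|Y^*|$ is prime to $q$. Choose $e$ with $eq\equiv1\pmod n$, and replace $a_i(xz)$ by $\bigl(\prod_{z'\in Q}a_i(xz')\bigr)^e$. This does not change $a_1$ modulo $A^0$. The second condition in \eqref{ciso} persists, because the set of $p$-pairs is $R_Q$-invariant.
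\end{proof}

\section{Families (1), (2), (3) and (5)}\label{s4}

\begin{lem}\label{two}
Let $G=N\rtimes\la c\ra$, where $N$ is abelian and $c$ has order $3$ and induces $\omega\in\Aut(N)$. Let $\beta,\beta'\in\Aut(N)$ normalise $\la\omega\ra$, and let $\e,\e'=\pm1$. Put
\[\Phi(c^dn)=c^{\e d}\beta(n),\qquad\Phi'(nc^d)=\beta'(n)c^{\e'd}.\]
If $S'=z\Phi(S)=z'\Phi'(S)$ with $z,z'\in N\cap Z(G)$, then $S$ and $S'$ are equivalent.
\end{lem}
\begin{proof}
We may assume that neither $\Phi$ nor $\Phi'$ is an automorphism. Let $\tau(c^dn)=nc^d$, so that $\tau^3=1$. Then $\tau\Phi$ and $\tau^{-1}\Phi'$ are anti-automorphisms preserving $N$ and $\la c\ra$. So $\tau^{-1}S'$ is equivalent to $S$. Moreover $\tau S'=\psi\tau^{-1}S'$, where $\psi$ is an automorphism preserving $N$ and $\la c\ra$, followed by a central translation. Since $\psi$ commutes with $\tau$, we get $\tau^{-1}S'=\tau^2S'=\psi S'$.
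\end{proof}

\begin{prop}\label{small}
The groups in families {\rm(1)--(3)} are $2$PCI-groups.
\end{prop}
\begin{proof}
Start with $C=1$, and apply Lemmas~\ref{sect} and~\ref{elim} to the primes $q\ge5$ in decreasing order. We reach one of two cases.

\smallskip\noindent{\bf Case 1.} $H=A_4\times\Z_5$, and $Y$ acts on one side, say the first, as in Lemma~\ref{prim}(4).

On this side $Y$ induces $A_5\times A_5$. By \eqref{min}, $R$ and $T$ induce $A_4\times\Z_5$ and $\Z_5\times A_4$. Fix $y$ on the second side, and let $D$ be the group that $Y_y$ induces on the first. Since $DR=DT=A_5\times A_5$, the group $D$ projects onto both factors. So $D$ is perfect, and $S(\cdot,y)$ is constant on its orbits, because $A$ is abelian.

Identify the first side with a coset of $A_5$ in $S_5$, in such a way that $D$ contains the conjugations by $A_5$. Inversion preserves the $D$-orbits and interchanges the two factors. So there is a permutation $g$ preserving $S(\cdot,y)$ such that $f_1g$ normalises $R$ on this side. As $S'(f_1gx,f_2y)=a_2(y)S(x,y)$ for all $x$, the sets are equivalent.

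\smallskip\noindent{\bf Case 2.} $H=EQ$, where $|Q|\in\{1,3\}$ and $E$ is $Q_8$ or has order dividing $4$.

By Lemma~\ref{sect}, $Y$ is a $\{2,3\}$-group. So we may assume that $R_E,T_E$ lie in one Sylow subgroup, and simultaneously that $R_Q,T_Q$ lie in another. Each of these has an orbit of length $|E|$, respectively $|Q|$, on each side. Choose such orbits, and normalise at their intersections so that $f_i(E)=E$ and $f_i(Q)=Q$.

If $E$ is $\Z_4$ or $Q_8$, then $f_i|_E$ preserves the cosets of the subgroup of order $2$. So in all cases $f_i|_E$ is an automorphism or an anti-automorphism.

We want the following for each $p$: \emph{the $p$-pairs in $E\times Q$ lie in one $p$-component, and so do those in $Q\times E$.} A $p$-component meets the sides in cosets of two conjugate subgroups $U$ and $U'$. The statement is clear if both contain $E$ or both contain $Q$. It also holds if $U\le O_2(H)$, for then only one element of $Q$ occurs in these pairs. Otherwise $U$ is a non-normal Sylow subgroup, and $H$ is $A_4$, $S_3$ or $\Z_3\rtimes\Z_4$.

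If all primes of this last kind have the same components, the corresponding Sylow subgroup of $Y$ fixes one component. We choose its two halves as the orbits above, and the statement holds.

Otherwise $Y$ preserves, on some side $i$, the cosets of two different conjugate Sylow subgroups. If $H=A_4$, then $Y$ acts there as a subgroup of $S_4$ on ordered pairs, so $R=T$ there. In the other cases $Y$ acts regularly on the cosets of $O_2(H)$, so $R_Q=T_Q$ there. Either way $f_i$ is an automorphism preserving $\chi$. Applying \eqref{ciso} at the vertex $1$ of the other side then gives an equivalence.

So we may assume the statement. By \eqref{ciso}, there is one $b\in A$ such that
\[yux^{-1}\in S\iff f_2(y)(bu)f_1(x)^{-1}\in S'\qquad(x\in E,\ y\in Q,\ u\in C).\]
If $QC$ is cyclic and normal, this map is an automorphism or anti-automorphism of $G$. Otherwise $N=E\times C$ is abelian and normal, and the map is a $\Phi$ as in Lemma~\ref{two}. The pairs in $Q\times E$ supply $\Phi'$.
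\end{proof}

\begin{prop}\label{spor}
The groups in family {\rm(5)} are $2$PCI-groups.
\end{prop}
\begin{proof}
By Lemma~\ref{her} it suffices to treat $G=P\la t\ra$, where $|P|=9$ and $t$ inverts $P$. Write $S=A\cup tB$ and $S'=A'\cup tB'$. Equivalences can translate or negate $A$ and $B$ independently, and can apply one automorphism of $P$ to both.

By Sylow's theorem we may assume that $\la R_P,T_P\ra$ is a $3$-group. Its orbits have length $9$, so we may normalise to $f_i(P)=P$. Then $g=f_1|_P$ maps the translates of $-A$ to those of $-A'$, and the translates of $-B$ to those of $-B'$, with multiplicities.

Let $P=\Z_3^2$. Attach to a subset the squared moduli of its character sums over the four pairs of non-trivial characters. Up to complements and the order of entries, these vectors are as follows.
\[\begin{array}{ccccccc}
\emptyset&\text{point}&\text{pair}&\text{line}&\text{triangle}&\text{line and point}&\text{parallelogram}\\
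0000&1111&4111&9000&0333&7111&4411
\end{array}\]
A subset is determined, up to translation and negation, by its size and its vector. The map $g$ conjugates the convolutions by $AA^{-1}$ and $BB^{-1}$ simultaneously to those for $A'$ and $B'$. So one permutation of the four entries matches both vectors, and it is induced by $\GL_2(3)$.

Let $P=\Z_9$. Then $g$ preserves the cosets of $3P$. Call a coset \emph{mixed} if it meets $A$ in one or two points, and mark the point of it that differs from the other two.

If at least two cosets are mixed, the marked points form an arithmetic progression whose difference generates $P$. Its translates determine a $9$-cycle, so $g$ is affine and we are done. The same holds for $B$.

Otherwise each of $A$ and $B$ is determined, up to translation and negation, by the multiset of its three intersection sizes. These are preserved by $g$.
\end{proof}

\section{Elementary abelian $2$-groups with multipliers}\label{s5}

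\begin{prop}\label{lin}
Let $E=\Z_2^k$, and let an abelian group $A=A_1\times\dots\times A_s$ act on a set $\mathcal C$ of colours. Let $\mathcal C_i$ be an $A$-invariant subset containing all colours moved by $A_i$. Suppose that $c,c':E\to\mathcal C$ and $g_1,g_2\in\mathrm{Sym}(E)$ satisfy
\[c'(g_1x+g_2y)=a(x,y)c(x+y),\]
where the $i$th coordinate of $a(x,y)\in A$ is constant on the edges of each component of the bipartite graph $\{(x,y):c(x+y)\in\mathcal C_i\}$. If $k\le4$ and $s\le2$, or if $k=5$ and $s\le1$, then $c'\phi=bc$ for some affine permutation $\phi$ of $E$ and some $b\in A$.
\end{prop}

\subsection{Preliminaries}

Put $V=E\oplus\F_2$, and identify the two sides with $E$ and $\Omega=V\setminus E$. Then $c,c'$ become functions on $\Omega$, and $(g_1,g_2)$ becomes a permutation $f$ of $V$. Write $f_x(e)=f(x+e)+f(x)$. Let $U_i$ be the span of $c^{-1}(\mathcal C_i)$, or $V$ if this set is empty or $i>s$. The hypothesis reads
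\begin{equation}\label{mult}
c'(f_x(e))=a(x)c(e)\quad(x\in V,\ e\in\Omega),\qquad a(x)_i\text{ depending only on }x+U_i.
\end{equation}
Such permutations can be composed and inverted. Those with $c'=c$ form a group containing the translation group $R$ and $T=f^{-1}Rf$. By Sylow's theorem we may assume that $Y=\la R,T\ra$ is a $2$-group. We may also assume $f(0)=0$ and $a(0)=1$.

The stabiliser $Y_0$ is generated by the maps $f^{-1}f_x$. \emph{Invariant} will mean $Y_0$-invariant, and vectors fixed by $Y_0$ are called \emph{thin}. We use the following elementary facts.
\begin{itemize}
\item The invariant subspaces are the blocks of $Y$ through $0$. They include the span and the period group of any invariant set.
\item Every chain of invariant subspaces refines to a full invariant flag. In particular, every non-zero invariant subspace contains a non-zero thin vector.
\item If the thin vectors have codimension at most $1$, then $f$ is linear. If they have codimension $2$, then $f$ is a linear map plus $x_1x_2\delta$, where $x_1,x_2$ are coordinates on the quotient.
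\item If $\{e,e'\}$ is a $Y_0$-orbit, then $e+e'$ is thin.
\end{itemize}
Let $Z$ be the space of thin vectors in $E$. Let $U(e)$ be the intersection of those $U_i$ that contain $e$, or $V$ if there are none. Then
\begin{equation}\label{weak}
c'(f_x(e))=c(e)\qquad(e\in\Omega,\ x\in U(e)).
\end{equation}
A \emph{solution} is a linear bijection $\phi$ preserving $\Omega$ with $c'\phi=c$. It suffices to find one.

Composing $f$ with a linear map, we may make $f$ the identity on any one invariant subspace $M$ on which it is linear. If then $t\in\Omega$ lies in $U(e)$ for all $e\in t+(M\cap E)$, we have
\begin{equation}\label{base}
c(t+u)=c'(f(t)+u)\qquad(u\in M\cap E).
\end{equation}

\subsection{Rank at most four}

The next two lemmas use only \eqref{weak}, for arbitrary invariant subspaces $U_1,U_2$. Note that \eqref{weak} survives adding thin vectors to $U_1$ when $U_2=V$.

\begin{lem}\label{four}
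There is a solution in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $|E:Z|\le4$;
\item $k=4$, $\dim Z=1$ and $\dim(U_1\cap U_2\cap E)\ge2$;
\item $k=5$, $\dim Z=2$ and $U_2=V$.
\end{enumerate}
\end{lem}
\begin{proof}
If $k\le2$, then $f$ is affine on $\Omega$. So let $k\ge3$, and choose an invariant $M\le E$ of index $4$ as follows. In (a), take $M\le Z$. In (b), take $Z<M\le U_1\cap U_2$. In (c), assume $Z\le U_1$ and take $Z<M$, with $M\le U_1$ if possible. We may assume that $f$ is the identity on $M$.

There is an invariant $M^+=M+\la m\ra$ of index $2$ in $E$ such that each of its two cosets $\Gamma\subset\Omega$ has a point $t$ with $t\in U(e)+M$ for all $e\in\Gamma$. Indeed, the only obstruction is that $U_1$ and $U_2$ meet $\Gamma/M$ in different single points. If some $U_i$ meets the plane $\Omega/M$ in a line, use its direction. If they meet it in two different points, then $f$ is linear modulo $M$, and we use a direction separating these points.

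In case (a), the map $t+u\mapsto f(t)+f(u)$ for $u\in M^+$, defined on both cosets, is a solution.

In the other cases, let $t_1,t_3$ be the two chosen points, and put $t_2=t_1+m$ and $t_4=t_3+m$. Let $P_i\le M$ be the period group of $c$ on $t_i+M$, and put $P=\sum P_i$. If $\sum f(t_i)=\sum p_i$ with $p_i\in P_i$, then $t_i+u\mapsto f(t_i)+p_i+u$ is a solution, by \eqref{base}. So it suffices to show that $\delta=f(t_1)+f(t_2)+f(m)\in M$ lies in $P$, and likewise for $t_3,t_4$.

Write $M=Z+\la d\ra$. Then $f(x+u)=f(x)+\sigma_xu$ for $u\in M$, where $\sigma_x$ fixes $Z$ pointwise and $\sigma_xd=d+\gamma(x)$. Here $\gamma:V/M\to Z$ is non-constant and $\gamma(0)=0$. By \eqref{weak},
\[\gamma(x)+\gamma(x+t_i)\in P_i\quad\text{if }x\in U(t_i)\text{ and }M\le U(t_i),\qquad c(t_2+u)=c(t_2+\sigma_mu+\delta).\]
If $\gamma(m)\in P_2$, then $\delta\in P_2$. This holds whenever $\delta\notin Z$, as the square of $u\mapsto\sigma_mu+\delta$ is then the translation by $\gamma(m)$. So assume $\delta\in Z$ and $\gamma(m)\notin P_2$. It suffices to prove $Z\le P$.

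In case (b), $\gamma(t_1)\in P_1$ and $\gamma(t_1)+\gamma(m)\in P_2$, so $Z=\la\gamma(m)\ra\le P$.

In case (c), suppose first that $t_1+M^+$ lies in $U_1$ or misses it. By symmetry we may assume $\gamma(m)\notin P_1$ as well. Then $\gamma(t_1)$ and $\gamma(t_1)+\gamma(m)$ are distinct non-zero elements of $P\cap Z$, and they span $Z$.

Otherwise $U_1\cap\Omega\subseteq t_1+M$. Then $f$ is linear modulo $M$, so we are free to choose $m$ such that $t_2$ is not a period of $\gamma$. Now $P_2\cap Z\neq0$, while $P_2+P_3+P_4$ contains all values of $\gamma$, including $\gamma(m)\notin P_2$. So $Z\le P$.
\end{proof}

\begin{lem}\label{k4}
If $k\le4$, there is a solution.
\end{lem}
\begin{proof}
By Lemma~\ref{four} we may assume $k=4$ and $Z=\la z\ra$. If $U_i\le E$ or $U_i\cap E=0$, we may replace $U_i$ by $V$. So, again by Lemma~\ref{four}, we may assume $U_1\cap U_2\cap E=\la z\ra$.

Suppose that $f$ is linear modulo $z$, say $f(x)=x+g(x)z$ with $g$ a function on $V/\la z\ra$. Let $D=\{e:c(e)\ne c(e+z)\}$. For $e\in D$ and $x\in U(e)$ we have $g(x+e)+g(x)=g(e)$.

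Take elements of $D$ with sum $0$ modulo $z$, and order them as follows: those in $U_1\cap U_2$, the others in $U_1$, those in neither subspace, and the others in $U_2$. In the resulting closed walk, each step $e$ starts at a point of $U(e)$. So the values $g(e)$ have sum $0$. Hence $g$ agrees on $D$ with a linear functional $\ell$ on $V/\la z\ra$, and $x\mapsto x+\ell(x)z$ is a solution.

Now let $f$ be non-linear modulo $z$. Suppose that both $U_i\cap E$ are larger than $\la z\ra$. Then $E/\la z\ra$ contains two independent thin vectors, so modulo $z$ all orbits in $\Omega$ are pairs with one common difference. This difference lies in $U_1\cap U_2\cap E$, a contradiction. So we may assume $U_1=\la t,z\ra$ with $t\in\Omega$.

Let $M\le E$ be an invariant plane. The thin vectors modulo $z$ are exactly those of $M+\la t\ra$, and $f$ is linear modulo $M$. So the orbit of any $e\in\Omega\setminus(t+M)$ lies in $e+M$ but not in $e+\la z\ra$. It is not a pair, since $Z=\la z\ra$, so it equals $e+M$.

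If $U_2\cap E=\la z\ra$, then $U_2\le M+\la t\ra$, and $c$ is constant on each of the three other cosets. We extend $f|_{M+\la t\ra}$ to a linear map agreeing with $f$ modulo $M$.

Otherwise $M\le U_2$, and $c$ is constant on at least one coset of $M$. Use \eqref{base} on the other three, with $t$ representing its own coset, and extend linearly.
\end{proof}

\subsection{Proof of Proposition~\ref{lin}}

It remains to treat $k=5$, $U_2=V$ and $Z=\la z\ra$. We may assume that $U=U_1$ contains all thin vectors. By \eqref{mult}, $Y_0$ permutes the colour classes, so $D=\{e:c(e)\ne c(e+z)\}$ is invariant.

\smallskip\noindent{\bf Claim 1.} \emph{If $D\cup\{z\}$ lies in an invariant subspace $W$ on which $f$ is linear, there is a solution.}

Colour a point of $\Omega/\la z\ra$ by its multiset of two colours if it lies outside $W$, and by a colour of its own otherwise. Apply Lemma~\ref{k4} to $V/\la z\ra$, with the subspaces $U/\la z\ra$ and $W/\la z\ra$. Lift the solution so that it agrees with $f$ on $W$. This proves Claim~1.

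\smallskip
Choose an invariant plane $\la z,d\ra\le E$, inside $U$ if possible. Then $f_x(d)=f(d)+\gamma(x)f(z)$ with $\gamma$ non-constant. If $e\in D$ and $d\in U(e)$, comparing $f_x(e)$ with $f_{x+d}(e)$ shows that $e$ is a period of $\gamma$. So $\la D\setminus U,z\ra\ne V$, and $\la D,z\ra\ne V$ unless $\dim U\le2$.

\smallskip\noindent{\bf Claim 2.} \emph{Let $D_0\subseteq D$ be non-empty and invariant, and either contained in $U$ or disjoint from it. Then $f$ is affine on each coset of $W=\la D_0,z\ra$.}

We have $\dim W\le5$. Let $K$ be the group induced on $W$ by the normal closure in $Y$ of the stabilisers of $W$ in $R$ and $T$. It is generated by regular elementary abelian groups. By \eqref{mult}, $K_0$ preserves the colours on $D_0$.

Let $F$ be the space of $K_0$-fixed vectors in $W\cap E$. It is invariant, and it suffices to prove $F=W\cap E$. For $e\in W\cap\Omega$, let $P_e=\{u\in F:e+u\in e^{K_0}\}$. Then $z\notin P_e$ for $e\in D_0$.

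Suppose $F\ne W\cap E$, and take $m\in(W\cap E)\setminus F$ fixed by $K_0$ modulo $F$. One of the generating groups does not contain the translation by $m$. Write it as the conjugate of the translation group by a permutation $h$ fixing $0$. Then $h_x(m)=h(m+\eta(x))$, where $\eta:W\to F$ is non-constant, has periods $F+\la m\ra$, and satisfies $\eta(x+e)+\eta(x)\in P_e$. So $P_e\ne0$ for some $e\in D_0$, and $\dim F\ge2$.

If $\dim W/F=2$, then $\bigcap_eP_e$ is non-zero and invariant. It therefore contains $z$, a contradiction.

So $\dim W/F=3$ and $F=\{0,z,z_1,z_2\}$. Let $\Theta_i$ be the set of cosets $e+F\subset W\cap\Omega$ with $P_e\le\la z_i\ra$. Some element of $Y_0$ interchanges $\Theta_1$ and $\Theta_2$, and $|\Theta_1\cup\Theta_2|\ge3$. So $|\Theta_i|\ge2$.

Work modulo $z_i$. Then $m$ and the members of $\Theta_i$ are periods of $\eta$, so $\eta$ is constant unless $\Theta_i=\{e+F,e+m+F\}$. In that case the $K_0$-orbit of $e$ has at most one point in each of these two cosets. So either it is a pair, or both $e$ and $e+m$ are fixed. Either way $m$ is fixed, and again $\eta$ is constant. Thus $\eta$ is constant modulo $z_1$ and modulo $z_2$, a contradiction. This proves Claim~2.

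\smallskip
If $D\subseteq U$, the two claims finish the proof. Otherwise take an orbit $X\subseteq D\setminus U$, and put $M=\la X\ra$ and $M_0=M\cap E$. Then $|X|>1$, so $z\in M$. As $z$ is not a period of $X$, this set has no non-zero period. Hence $\dim M\in\{4,5\}$.

By Claim~2 we may write $f(x+u)=f(x)+\sigma_xu$ for $u\in M$, with $\sigma_0=1$. The group $\Sigma=\la\sigma_x\ra$ is transitive on $X$, so $\sum_x(\sigma_x+1)M=M_0$. In each non-trivial coset $\Gamma_i$ of $M$ choose $t_i\in\Omega$, inside $U$ if possible. Then \eqref{base} holds. If $\dim M=5$, the linear map fixing $M$ pointwise and sending $t_1$ to $f(t_1)$ is a solution.

Let $\dim M=4$. For $e\in\Gamma_i\cap\Omega$ and $u\in M$ we have
\begin{equation}\label{per}
f_{x+u}(e)+f_x(e)=(\sigma_{x+t_i}+\sigma_x)u.
\end{equation}
Taken over any two values of $i$, these vectors span $M_0$. If two of the sets $\Gamma_i\cap\Omega$ miss $U$, the period groups of $c'$ on their images therefore span $M_0$. We can then alter the $f(t_i)$ by periods so that their sum is $\sum t_i$, and this gives a solution.

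Otherwise \eqref{per} and the invariance of $U$ give $M_0\le U$. Now $X$ is a basis of $M$, so $\Sigma\le S_4$ is faithful on $M_0$. If $\sigma_{t_i}\ne1$, then \eqref{per} with $x=0$ and $u\in M_0$ shows that $c$ has a non-zero period on $\Gamma_i\cap\Omega$. Its period group there is $\Sigma$-invariant, so it contains $z$, and $D$ misses $\Gamma_i$. Since $\la D\ra\ne V$, it follows that $f$ is linear on $\la D\ra$, and Claim~1 applies.\qed

\section{Family (4)}\label{s6}

Lemma~\ref{elim} need not apply to a prime dividing $|\GL_k(2)|$. We now deal with one such prime when $k\le4$.

\begin{prop}\label{last}
Let $G=C\rtimes H\in\mathcal L$, where $|C|$ is $1$ or a prime $p\ge5$, and $H=E\times Q$ with $|Q|=q$ odd. Assume that $E\cong\Z_2^k$ is central, that $k\le4$, and that $S$ has no non-trivial period in $E$. If there is a $C$-isomorphism from $\BCay(G,S)$ to $\BCay(G,S')$, then $S$ and $S'$ are equivalent.
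\end{prop}

We return to the notation of Section~\ref{s3}. By Lemma~\ref{sect}, all sections of $Y$ are affine. Write $H=\{(e,d)\}$ additively, and put $\omega=\chi(0,1)$. Let $r$ and $t$ generate $R_Q$ and $T_Q$. Let the $p$-components meet the sides in cosets of $U\le H$. If there are no $p$-pairs, put $U=H$ and $a_i=1$.

Sylow's theorem and \eqref{min} give the following, for a $Y$-invariant partition $\mathcal B$ of one side.
\begin{itemize}
\item[(M)] If the Sylow $q$-subgroups of $\la r,t\ra$ have only orbits of length $q$ on $\mathcal B$, then $Y$ permutes the $r$-orbits on $\mathcal B$.
\end{itemize}

\subsection{A common block system}

Let $\iota$ interchange the sides by $h\mapsto-h$, and put $X=\la Y,\iota,f^{-1}\iota f\ra$. A \emph{block} is now a subgroup of $H$ whose cosets, on both sides, are permuted by $X$. For example, $U$ is a block.

By \eqref{fib} and \eqref{ciso}, each $g\in X$ carries a pair $(x,y)$ to a pair whose set is
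\begin{equation}\label{gen}
a_g(x)\theta_g(x)\theta_g(y)S(x,y).
\end{equation}
Here $a_g$ is constant on the $p$-components. The function $\theta_g$ takes values in $\la\omega\ra$, and is constant on the cosets of every block contained in $E$.

\begin{lem}
There is a block $L\le E$ such that $L+Q$ is a block.
\end{lem}
\begin{proof}
Let $L$ be maximal among the blocks in $E$, and let $L^+$ be a minimal block above $L$. Suppose $L^+\ne L+Q$. By (M), a Sylow $q$-subgroup of $\la r,t\ra$ has an orbit of length at least $q^2$ on the $L$-cosets. So $n=|L^+:L|=2^jq$ with $j\ge2$, and $|L|\le4$.

The primitive group that $X$ induces on $L^+/L$ has a non-cyclic abelian regular subgroup of order $2^jq$. By \cite[Theorem 1.1]{Li}, its socle is $A_n$ or $M_{12}$.

Suppose it is $M_{12}$, and consider $12$ points containing such a long orbit. The group induced there by $Y$ has three blocks of size $4$. Its subgroup $V$ acting as Klein groups on these blocks contains the Klein groups of $R$ and $T$. If $|V|=4$, then $r$ and $t$ centralise $V$, and there is no long orbit. Otherwise $r$ acts non-trivially on $V$, so $|V|\ge16$. But $M_{12}$ has $2$-rank $3$. Hence the socle is $A_n$.

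So the group induced by $X$ on the $L$-cosets has a normal subgroup that is a product of copies of $A_n$. Suppose that one copy acts on both sides. By the maximality of $L$, equality of stabilisers in the product defines an invariant matching between the $L$-cosets of the two sides. Then $Y$ has the same blocks above $L$ on both sides, and these are blocks of $X$. So $Y$ has a section of degree $n$, which is impossible.

Hence some perfect group $X_2$, normal in the side-preserving subgroup of $X$, induces exactly the copies on the second side. It is trivial on the first side, because $|L|\le4$. Its orbits on the second side are cosets of a subgroup of even order. So some $g\in X_2$ maps a point $y$ to $y+u$, with $0\ne u\in E$.

Since $g$ is a product of commutators in $X_2$, \eqref{gen} gives $S(x,y+u)=\theta S(x,y)$ for all $x$, with a single $\theta\in\la\omega\ra$. As $2u=0$ and $\theta^3=1$, the element $u$ is a period of $S$, a contradiction.
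\end{proof}

Choose such an $L$ minimal, and call its cosets on either side \emph{cells}. The normal closure $N$ of $\la r,t\ra$ in $X$ acts on the cells in each coset of $L+Q$ as $\la r\ra$ does. For a cell $B$, let $K_B$ be generated by the $q$-elements of $N_B$. Its orbits on $B$ are the cosets of a block $L'$, and $L'+Q$ is a block by (M). Hence \emph{$K_B$ is transitive on $B$}.

Put $R_E$ and $T_E$ into one Sylow subgroup of $Y$, and normalise so that $f_i(E)=E$ and $f_i(L)=L$. Then
\[f_i(x,j)=(f_{i,j}(x),\e_i(x)j),\qquad f_{i,j}(x)\equiv f_{i,0}(x)\pmod L,\]
and \eqref{ciso} becomes
\begin{equation}\label{rel}
S'_{(f_{1,j}x+f_{2,j'}y,\ \e_2(y)j'-\e_1(x)j)}=a_1(x,j)\,\omega^{(1-\e_1(x))j}\,S_{(x+y,\ j'-j)}.
\end{equation}
Conjugating $T$ by an element fixing all cells, we may also assume that $\la r,t\ra$ is a $q$-group. It has an orbit of length $q$ in each coset of $L+Q$. So every coset of $L$ in $E$ contains a \emph{base point}, meaning a point $y$ with $f_{2,j}(y)$ independent of $j$. The same holds for the first side.

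Let $B$ be a cell on the first side, let $h=(e,d)$, and let $B'=B+h$ on the second side. Call $h$ \emph{active} if the fibres of $S$ are not constant on $h+L$. By \eqref{gen}, this property of $(B,B')$ is preserved by $X$, and it is also preserved by $f$.

Call $e$ \emph{tight} if $N_B=N_{B'}$, and \emph{loose} otherwise. If $e$ is loose, then $K_B$ permutes the $q$ cells $B+(e,*)$ of the second side transitively. If $\e_1(x)\ne\e_2(x+e)$ for some $x$, then $e$ is loose.

\subsection{A single active coordinate}

\begin{lem}\label{single}
If all active elements have the same $Q$-coordinate $d_0$, then $S$ and $S'$ are equivalent.
\end{lem}
\begin{proof}
Put $c(e)=(S_{(e,d)})_{d\in Q}$, and define $c'$ similarly. The group $\Aut(C)\times\Aut(Q)$ acts on such tuples, and \eqref{rel} with $j=0$ gives
\[c'(f_{1,0}x+f_{2,d_0}y)=a_1(x,0)\,\e_2(y)\,c(x+y).\]
Let $\mathcal C_1$ consist of the tuples with an entry other than $\emptyset$ and $C$, and let $\mathcal C_2$ consist of the non-constant tuples. As $U=(U\cap E)\times(U\cap Q)$, the first multiplier satisfies the hypothesis of Proposition~\ref{lin}. If $\e_2\equiv1$, that proposition finishes the proof, and by symmetry the same holds if $\e_1\equiv1$. So assume neither.

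We claim that \emph{if $Q\le U$, then $\omega$ fixes the fibre over every inactive $(e,d)$}. We may assume $\omega\ne1$, so $q=3$. If $\e_1(x)=\e_2(x+e)=-1$ for some $x$, compare $(j,j')=(0,d)$ and $(1,d+1)$ in \eqref{rel}. Otherwise $(\e_1(x),\e_2(x+e))$ takes both values $(1,-1)$ and $(-1,1)$. Then $e$ is loose, so every $(e,*)$ is inactive. By \eqref{rel}, the first value shows that $c(e)$ is constant, and the second then gives the claim.

Now let $\e_1(x)\ne\e_2(x+e)$. By \eqref{rel} the entries of $c(e)$ lie in one $\Aut(C)$-orbit. So either they are all $\emptyset$, or all $C$, or $Q\le U$. In the last case \eqref{rel} and the claim show that $c(e)$ is constant. Thus the second multiplier also satisfies the hypothesis of Proposition~\ref{lin}, and we obtain
\begin{equation}\label{goal}
S'_{(\phi e,\e d)}=bS_{(e,d)}\qquad\text{with $\phi$ affine},\ \e\in\F_q^*,\ b\in\Aut(C).
\end{equation}
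This is an equivalence unless $\omega\ne1$ and $\e=-1$. In that case all fibres moved by $\omega$ have one $Q$-coordinate $d_1$. This follows from the claim if $Q\le U$, and is clear otherwise. So $(S^{-1})_{(e,-d)}=-\omega^{-d}S_{(e,d)}=-\omega^{-d_1}S_{(e,d)}$, and $S'$ is equivalent to $S^{-1}$.
\end{proof}

\subsection{Several active coordinates}

Let $J$ be the normal closure of $\la R_L,T_L\ra$ in $X$. It is generated by elementary abelian groups that are regular on every cell. Hence the $J$-module $\mathbb R^B$ is multiplicity-free, and each irreducible constituent is spanned by a set of characters of $L$, its \emph{spectrum}.

Let $\Lambda(h)$ be the union of the spectra of the non-trivial constituents common to $\mathbb R^B$ and $\mathbb R^{B'}$. Let $\Lambda_0$ be the group of characters that span a $J$-submodule. The group $K_B$ acts linearly on $\Lambda_0$, and by transitivity it fixes no non-trivial element. If $\Lambda_0=\hat L$, then $f$ is affine on every cell.

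If $L\le U$, then $J$ preserves the function $S(\cdot,\cdot)$, by \eqref{gen}. If $L\not\le U$, then every pair of cells containing a $p$-pair also contains a pair which is not one. It follows in both cases that $\Lambda(h)\ne\emptyset$ for active $h$.

A \emph{quadruple} will mean a set of four distinct non-trivial characters with trivial product.

\begin{lem}\label{char}
\begin{enumerate}[\rm(1)]
\item If $d\ne d'$, then $\Lambda(e,d)\cap\Lambda(e',d')=\emptyset$.
\item Let $\Xi$ be a quadruple. If convolution by some $\mu=\sum_{\lambda\in\Xi}\pm\lambda$ is a $J$-map $\mathbb R^B\to\mathbb R^{B'}$, then $\Lambda(h)\supseteq\la\Xi\ra\setminus\{1\}$.
\item If $e$ is loose, then $\Lambda(e,d)\subseteq\Lambda_0$, and the $K_B$-orbit of each of its members has length divisible by $q$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise a non-trivial constituent $W$ occurs on two cells of one side that differ by an element $g\notin E$. As $2g$ generates $Q$, the module $W$ occurs on all cells of a coset of $L+Q$.

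Any $X$-conjugate $r^*$ of $r$ or $t$ permutes these cells, and centralises the corresponding conjugate of $R_L$ or $T_L$. So $r^*$ fixes the isomorphism class of $W$. An intertwining operator is diagonal in a real eigenbasis of that regular group, and its $q$th power is scalar. So it is scalar.

Hence $N$ centralises $J/\ker W$. Then $K_B$ acts on $W$ by real scalars, and so trivially, for these cells $B$. This contradicts transitivity.

(2) Work in $L/\Xi^\perp\cong\F_2^3$. If $\mu$ takes the value $4$, it does so at one point, and $J$ preserves a perfect matching. Otherwise $\{\mu=2\}$ consists of four affinely independent points, and $J$ preserves a $4$-cube. In any presentation of the $4$-cube as a $2$-PCayley graph of $\Z_2^3$, the group preserves each parallel class of edges. So all the groups generating $J$ coincide here with $R_L$. Both cases give the assertion.

(3) The $q$ sets $\Lambda(e,*)$ are disjoint, and $K_B$ permutes their spans transitively. So each has at most five elements, and the statement on orbits follows from the inclusion.

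If $\varphi^2=1$, any two characters occurring in $\varphi$ lie in a set of four occurring characters with trivial product. So a $\pm1$-valued function involving at most five non-trivial characters involves just one, or exactly a quadruple.

Each group generating $J$ has a $\pm1$-valued eigenbasis on every constituent. If the spectrum is a quadruple together with a fifth character, that character belongs to each of these bases. So a constituent of dimension between $2$ and $5$ has a quadruple as its spectrum. An isomorphism between two such constituents is a multiple of an isometry, so it is as in (2). This would give $|\Lambda(e,d)|\ge7$.
\end{proof}

\begin{lem}\label{multi}
Suppose that two active elements have different $Q$-coordinates. Then $\Lambda_0=\hat L$. If moreover $L\ne E$, then $\bigcup_{d'}\Lambda(e,d')=\hat L\setminus\{1\}$ for every active $(e,d)$.
\end{lem}
\begin{proof}
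{\bf Case 1.} Some active $h=(e,d)$ has $e$ tight. We show that $|\Lambda_0|=16$, which forces $L=E$.

Let $h'=(e',d')$ be active with $d'\ne d$. The group $K=K_BJ$ acts on $B$ and $B'$. It is intransitive on $B\times B'$. Otherwise all or none of these pairs are $p$-pairs, and $K$ permutes their sets transitively through an abelian $q$-group. The number of sets is then a power of both $2$ and $q$, so $h$ is inactive.

Suppose that $K$ is primitive on $B$. The span of $\Lambda(h)$ is $K$-invariant and omits $\Lambda(h')$, so $K$ is not $2$-transitive. Hence $K$ is affine of degree $16$, with point stabiliser inside $\mathrm O_4^\pm(2)$. So $\mathbb R^B$ has a submodule spanned by five or six characters of the socle, among which there is no quadruple. Up to sign these are its only $\pm1$-valued functions, so $\Lambda_0\ne1$. By primitivity $|\Lambda_0|=16$.

Now let $K$ be imprimitive on $B$. We claim that \emph{$\Lambda(h)\cup\{1\}$ contains a subgroup $\Pi$ of order $4$ or $8$, on whose dual quotient of $B$ the group $K$ is $2$-transitive}.

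Choose a non-trivial $K$-constituent common to $\mathbb R^B$ and $\mathbb R^{B'}$, with spectrum $\Xi$ and with $\la\Xi\ra$ minimal. Pass to the quotients by $\Xi^\perp$. Note that $K$ has no quotient action of degree $2$ on $B$. If $K$ is now primitive on $B$, take $\Pi=\la\Xi\ra$. Otherwise consider a system of minimal blocks in $B$. By the minimality of $\la\Xi\ra$, the group $K_y$ is transitive on these blocks for $y\in B'$.

If the blocks have size $2$, the intertwiner $\sum_{\lambda\in\Xi}\pm\lambda$ has constant modulus. So $|\Xi|$ is a square with $1<|\Xi|\le8$. Thus $\Xi$ is a quadruple, and Lemma~\ref{char}(2) gives $\Pi$.

If the blocks have size $4$, there are four of them. The stabiliser in $K_y$ of one block induces a $3$-cycle on it and is intransitive on it. So $K_y$ has an orbit of size $4$. The corresponding graph on $16+16$ vertices is disconnected, and its components give a common constituent with smaller $\la\Xi\ra$. This contradiction proves the claim.

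If $|\Pi|=4$, then $\Pi\le\Lambda_0$. If $e'$ is tight, we get a second such subgroup $\Pi'$, with $\Pi\cap\Pi'=1$ by Lemma~\ref{char}(1). So $|\Lambda_0|=16$.

If $e'$ is loose, then $\Lambda_0\setminus\Pi$ contains a $K_B$-orbit of length divisible by $q$. In particular $|\Lambda_0|\ge4$, so $\Lambda_0$ meets $\Pi$ non-trivially when $|\Pi|=8$. Thus $\Pi<\Lambda_0$ in all cases. If $|\Lambda_0|=8$, the orbit has length $3$ and leaves a fixed character, which is impossible. So again $|\Lambda_0|=16$.

\smallskip\noindent{\bf Case 2.} Every active $(e,d)$ has $e$ loose.

If $L\not\le U$, the $p$-pairs lie over active elements, so $Q\le U$. Then $U\cap L$ contradicts the minimality of $L$. Hence $L\le U$, and $J$ preserves $S(\cdot,\cdot)$. As $S$ has no non-trivial period in $E$, the sets $\Lambda(h)$ with $h$ active generate $\hat L$. So $\Lambda_0=\hat L$ by Lemma~\ref{char}(3).

If $|L|\le8$, then $K_B$ is transitive on $\hat L\setminus\{1\}$, or has orbits of lengths $3$ and $4$. In the second case the shorter orbit does not generate $\hat L$, and the longer one is excluded by Lemma~\ref{char}(3). The last assertion follows.
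\end{proof}

\noindent{\bf Proof of Proposition~\ref{last}.} By Lemma~\ref{single} we may assume the hypothesis of Lemma~\ref{multi}. So $f$ is affine on each cell $B$, with linear part $\sigma_B$ say. It suffices to prove \eqref{goal}. Indeed, interchanging the sides then gives the same for $S^{-1}$ and $S'^{-1}$, and Lemma~\ref{two} applies when $\omega\ne1$.

For a base point $y$, \eqref{rel} gives
\begin{equation}\label{prod}
S'_{(f_{1,0}x+f_{2,0}y,\ \e_2(y)d)}=a_1(x,0)S_{(x+y,d)}\qquad(x\in E,\ d\in Q).
\end{equation}
For fixed $y$, the multiplier takes a single value on those $x$ for which it matters. If $L=E$, this is \eqref{goal}.

Let $L\ne E$, so that $|E:L|\le4$. Call $e+L$ active if some $(e,d)$ is. Considering the action of $T_L$ gives $\lambda\sigma_B^{-1}=\lambda\sigma_{B'}^{-1}$ for $\lambda\in\Lambda(h)$. By Lemmas~\ref{char}(1) and~\ref{multi}, we get $\sigma_B=\sigma_{B+e+e'}$ whenever $e+L$ and $e'+L$ are active.

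If at most two cosets are active, then $e\mapsto f_{1,0}(y+e)+f_{2,0}y$ is affine on their union, and it is affine modulo $L$. An affine permutation agreeing with it on that union and modulo $L$ satisfies \eqref{goal}.

Otherwise $|E:L|=4$, and $f_{1,0}$ has the same linear part $\sigma$ on all cosets of $L$. Take $\lambda\in\Lambda(e,1)$ with $e+L$ active. For every $x$, the character $\lambda\sigma^{-1}$ belongs to the analogous set for $S'$ at the $Q$-coordinate $\e_2(x+e)$. By Lemma~\ref{char}(1) for $S'$, the function $\e_2$ is constant.

Choose $L<L_1<E$, with $L_1\le U$ if possible; recall that $L\le U$ here. Then $f_{1,0}$ is affine on $L_1$. Choose base points $y_1,y_2$ in different cosets of $L_1$, with images in different cosets of $f_{1,0}(L_1)$. Define
\[\phi(x+y_i)=f_{1,0}x+f_{2,0}y_i\qquad(x\in L_1,\ i=1,2).\]
This is an affine permutation. Either $L_1\le U$, or all $p$-pairs lie over a single coset of $L$ in $E$. In both cases only one multiplier is needed in \eqref{prod}, and \eqref{goal} follows.\qed

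\subsection{Proof of Theorem~\ref{main}}

The first half was proved in Section~\ref{s2}. By Propositions~\ref{small} and~\ref{spor}, it remains to treat a group $G=E\times M$ of family (4) that is not in \eqref{ten}. Let $E=\Z_2^k$ and $\BCay(G,S)\cong\BCay(G,S')$.

If $M=1$, apply Proposition~\ref{lin}. If $k=5$ and $|M|=p$, then $p\nmid|\GL_5(2)|$. So Lemmas~\ref{sect} and~\ref{elim} give an $M$-isomorphism, and Proposition~\ref{lin} applies with $s=1$.

Let $k\le4$, and use induction on $k$. Let $P$ and $P'$ be the groups of periods of $S$ and $S'$ in $E$. The order of each is the $2$-part of the number of vertices on the second side sharing a given neighbourhood. So we may assume $P=P'$. If $P\ne1$, the graphs over $G/P$ are isomorphic. The two sets are then equivalent in $G/P$, by induction or by Proposition~\ref{small}, and the equivalence lifts to $G$.

So let $P=1$. If $\nu(M)=1$, apply Proposition~\ref{last} with $C=1$. Otherwise, since $G$ is not in \eqref{ten}, we can write $|M|=pq$ with $p\ge5$ and $p\nmid(q-1)|\GL_k(2)|$. Lemmas~\ref{sect} and~\ref{elim} give a $\Z_p$-isomorphism, and Proposition~\ref{last} completes the proof.\qed

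\end{document}
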